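\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Hamiltonian integrability of the generalized Riemann equation]{Hamiltonian and Lax type integrability analysis of the generalized Riemann type hydrodynamical equation at arbitrary $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge 2$ the equation $(\partial_t+u\partial_x)^Nu=0$ is shown to be Hamiltonian with respect to infinitely many compatible polynomial Poisson operators. A maximal commutative algebra of its local conservation laws is found, together with a Lax type representation whose spectral invariants are in involution. For $N\ge3$ the equation has no local polynomial Hamiltonian operator of any order.
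\end{abstract}
\maketitle

\section{Introduction}

The equation $u_t+uu_x=0$, which goes back to Riemann's study of gas flows, says that fluid particles move without acceleration. D.~Holm and M.~Pavlov proposed (see \cite{GPPP}) the generalization
\begin{equation}\label{R}
D_t^Nu=0,\qquad D_t:=\partial/\partial t+u\,\partial/\partial x .
\end{equation}
With $u_1:=u$, $u_{i+1}:=D_tu_i$ and $z:=u_N$ it becomes the dynamical system
\begin{equation}\label{K}
u_{i,t}=K_i:=u_{i+1}-u_1u_{i,x},\qquad 1\le i\le N,\quad u_{N+1}=0 .
\end{equation}
The case $N=2$ is the Gurevich--Zybin system and is well understood \cite{BD,Pav,PoP}. It has a $2\times2$ Lax pair and two compatible Poisson operators with polynomial coefficients,
\begin{equation}\label{N2}
\vartheta=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\eta=-\begin{pmatrix}\partial^{-1}&u_x\partial^{-1}\\ \partial^{-1}u_x&z_x\partial^{-1}+\partial^{-1}z_x\end{pmatrix},
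\end{equation}
where $\partial:=D_x$. The Hamiltonians are $\frac12\int(z^2+u^2z_x)\,dx$ and $\int zu_x\,dx$.

Prykarpatsky, Artemovych, Popowicz and Pavlov \cite{PAPP} derived Lax pairs at $N=3,4$ by differential-algebraic means and raised the problem of the corresponding symplectic structures. Popowicz \cite{Po} then found an $N\times N$ Lax pair for all $N$, which was rederived in \cite{PAPP2}. Less is known on the Hamiltonian side. Operators at $N=3,4$ were given in \cite{PoP,PAPP2}, and a link with nonassociative algebras is discussed in \cite{ABP}. The bi-Hamiltonian property for all $N$ is asserted in the introductions of \cite{PAPP2,BPAP}. However, the operators in \cite{PAPP2} are computed only for $N\le4$, and the later account \cite{GTLF} records only these cases. We know of no proof for $N\ge5$, and of no Lax pair for general $N$ whose invariants have been shown to commute.

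In this work the following results are proved for every $N\ge2$.
\begin{enumerate}
\item System \eqref{K} is bi-Hamiltonian with polynomial operators and polynomial Hamiltonians (Proposition \ref{P_eta}). It is also Hamiltonian for infinitely many compatible polynomial operators, which generate a Lenard chain of local flows through \eqref{K} (Theorem \ref{T_multi}).
\item This chain extends to an explicit maximal commutative algebra of local conservation laws (Theorem \ref{T_complete}).
\item The system has a Lax pair whose spectral invariants are in involution and generate infinitely many commuting local symmetries (Theorem \ref{T_Lax}).
\item If $N\ge3$, no local Hamiltonian operator has polynomial coefficients, so the nonlocality in (1) cannot be avoided (Theorem \ref{T_no}).
\end{enumerate}
Polynomiality matters because the obvious denominator $z_x$ has a zero on every periodic solution.

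Several tools are borrowed. The linearization of \eqref{K} along characteristics is known \cite{Pav,PoP}, and Pavlov \cite{Pav} obtained infinitely many Hamiltonian structures at $N=2$. Nonlocal Poisson operators built from commuting flows appear in \cite{GLR}. Our operator $\eta$ is the bracket of a chiral string modulo reparametrizations, for which monodromy invariants were introduced by Pohlmeyer \cite{Poh}. The higher flows of Section 3 are motions of curves, of the kind studied in \cite{An} and, for null curves, in \cite{AGL}. What we add there is their link with \eqref{K} and with its Poisson structure.

\section{The differential-algebraic description of the Hamiltonian structures at arbitrary $N$}

\subsection{The differential-algebraic preliminaries}

Let $\mathcal R$ be the field of real rational functions of $x$ and $u_i^{(l)}:=\partial^lu_i$, $l\ge0$. Local functionals $F=\int f\,dx$, $f\in\mathcal R$, are identified when their gradients coincide. We say that $F$ is conserved by a flow $u_\tau=S$ if $\int\grad F\cdot S\,dx=0$. A prime denotes the Fr\'echet derivative and a star the formal adjoint.

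A skew-adjoint operator $\theta$ is \emph{Poisson} if the bracket
\[
\{F_1,F_2\}=\int\grad F_1\cdot\theta\grad F_2\,dx
\]
satisfies the Jacobi identity on functionals whose densities are smooth and compactly supported in $x$. Here $\partial^{-1}$ has the kernel $\frac12\operatorname{sgn}(x-x')$. Operators are \emph{compatible} if all their linear combinations are Poisson. An operator is \emph{nondegenerate} if its leading coefficient is invertible over $\mathcal R$.

For nonlocal $\theta$, an equality $S=\theta\grad F$ means, as usual, that every expression under $\partial^{-1}$ is a total derivative and that the equality holds for a suitable choice of primitives. Two functionals are in involution if one is conserved by the Hamiltonian flow of the other. Invariance of $\theta$ under \eqref{K} is expressed by the Noether equation
\begin{equation}\label{Noe}
\theta_t=K'\theta+\theta K'^* .
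\end{equation}

Put $u_0:=x$ and regard the graph of a solution as a curve $X=(u_0,\dots,u_N)^{\intercal}$ in $V=\mathbb R^{N+1}$, with the basis $e_0,\dots,e_N$. Write $p_i:=u_{i,x}$, so that $p_0=1$. Define $q:V\to V$ and $P:V\to\mathbb R^N$ by
\[
(q\xi)_i=\xi_{i+1}\quad(\xi_{N+1}=0),\qquad (P\xi)_i=\xi_i-p_i\xi_0\quad(1\le i\le N).
\]
If the points of the curve move with velocity $\xi$, the graph changes with velocity $P\xi$. System \eqref{K} reads $D_tX=qX$, that is, $K=PqX$. For $\gamma\in\mathcal R^N$, the covector $P^{\intercal}\gamma$ is the only one that annihilates $X_x$ and has the components $\gamma_1,\dots,\gamma_N$ in positions $1,\dots,N$.

We shall use the derivation $\nabla:=z_x^{-1}\partial$ and the matrices
\[
(G_l)_{ij}=(-1)^i\delta_{i+j,l},\qquad 0\le i,j\le N,\quad 0\le l\le N .
\]
They satisfy
\begin{equation}\label{G}
G_l^{\intercal}=(-1)^lG_l,\qquad qG_l+G_lq^{\intercal}=0,\qquad q^2G_l=G_{l-2}\quad(l\ge2).
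\end{equation}

\begin{lemma}\label{L_int}
One has $(\partial_t-K')P=P(D_t-q)$. In particular, $P\xi$ is a symmetry of \eqref{K} whenever $D_t\xi=q\xi$. If a constant matrix $M$ satisfies $qM+Mq^{\intercal}=0$, then $PM\nabla^kz_x^{-1}P^{\intercal}$ solves \eqref{Noe} for every $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
We have $K'=-u\partial+C$, where $(C\zeta)_i=\zeta_{i+1}-p_i\zeta_1$. Also $D_tp_i=p_{i+1}-p_1p_i$. Hence
\[
(D_tP\xi-CP\xi)_i=(D_t\xi_i-\xi_{i+1})-p_i(D_t\xi_0-\xi_1),
\]
which is the first identity. Its adjoint is $P^{\intercal}(\partial_t+K'^*)=(D_t+u_x+q^{\intercal})P^{\intercal}$. Since $D_tz_x=-u_xz_x$, the derivation $D_t$ commutes with $\nabla$, and $D_t\nabla^kz_x^{-1}=\nabla^kz_x^{-1}(D_t+u_x)$. For $\theta=PM\nabla^kz_x^{-1}P^{\intercal}$ these relations give $(\partial_t-K')\theta=\theta(\partial_t+K'^*)$, which is \eqref{Noe}.
\end{proof}

\begin{lemma}\label{L_Poi}
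Let $\xi_a$ be finitely many commuting vector fields on $V$, and let $(c^{ab})$ be a constant symmetric matrix. Then $\sum c^{ab}\,P\xi_a\,\partial^{-1}(P\xi_b)^{\intercal}$ is Poisson.
\end{lemma}

\begin{proof}
Regard a functional of $u$ as a functional of a parametrized curve $X(y)$ that does not depend on the parametrization. For functions $\phi=(\phi^a(y))$, let $\mathcal X_\phi$ be the vector field $\delta X=\sum\phi^a\xi_a(X)$ on the space of such curves. These fields commute, so $F''(\phi,\psi):=\mathcal X_\phi\mathcal X_\psi F$ is symmetric in $\phi,\psi$.

Write $\mathcal X_\phi F=\sum\int\phi^aF_{(a)}\,dy$, where $F_{(a)}\,dy=\grad F\cdot P\xi_a\,dx$. The kernel $\operatorname{sgn}$ is unchanged by increasing reparametrizations. Therefore
\[
\{F_1,F_2\}=\sum c^{ab}\int F_{1(a)}\,\partial_y^{-1}F_{2(b)}\,dy=\mathcal X_{\phi_2}F_1=-\mathcal X_{\phi_1}F_2,
\]
where $\phi_i^a=\sum_bc^{ab}\partial_y^{-1}F_{i(b)}$. Differentiating this bilinear expression along $\mathcal X_{\phi_3}$ gives
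\[
\{\{F_1,F_2\},F_3\}=F_1''(\phi_3,\phi_2)-F_2''(\phi_3,\phi_1).
\]
The cyclic sum vanishes by the symmetry of the forms $F_i''$.
\end{proof}

\subsection{The polynomial bi-Hamiltonian representation}

Put $n:=2\lfloor N/2\rfloor$ and $G:=G_n$. For a polynomial $c$ of degree at most $n/2$ and for $l\ge0$, define
\begin{equation}\label{eta}
\eta_c:=P\,c(q^2)G\,\partial^{-1}P^{\intercal},\qquad
H^{(l)}:=\frac12\int\sum_{i+j=n+1+2l}(-1)^iu_iu_{j,x}\,dx ,
\end{equation}
where $0\le i,j\le N$. Only finitely many $H^{(l)}$ are nonzero. We write $\eta$ for the operator with $c=1$. At $N=2$ it is the operator in \eqref{N2}, and at $N=3$ it is, up to sign, the one found in \cite{PoP}.

\begin{proposition}\label{P_eta}
The operators $\eta_c$ form a space of dimension $\lfloor N/2\rfloor+1$ of compatible polynomial Poisson operators invariant under \eqref{K}. If $c(0)\ne0$ and $1/c(\mu)=\sum d_l\mu^l$, then $\eta_c$ is nondegenerate and
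\[
K=\eta_c\grad\sum_ld_lH^{(l)} .
\]
In particular, $K=\eta\grad H^{(0)}$.
\end{proposition}

\begin{proof}
By \eqref{G}, the matrix $M=c(q^2)G$ is symmetric and satisfies $qM+Mq^{\intercal}=0$. Lemma \ref{L_Poi}, applied to the constant fields $e_i$, shows that $\eta_c$ is Poisson. Lemma \ref{L_int} with $k=-1$ shows that it is invariant. The leading coefficient $PMP^{\intercal}$ has the entries $M_{ij}-p_iM_{0j}-p_jM_{i0}+p_ip_jM_{00}$. It vanishes only for $M=0$, which gives the dimension.

Let $c(0)\neq0$. For even $N$ the matrix $M$ is invertible, and $PMP^{\intercal}$ is invertible because $X_x^{\intercal}M^{-1}X_x\ne0$ in $\mathcal R$. For odd $N$ the matrix $M$ is an invertible block on $U:=\operatorname{span}(e_0,\dots,e_{N-1})$, bordered by zeros, and $\det P|_U=\pm z_x$. So $\eta_c$ is nondegenerate in both cases.

The coefficients in $H^{(l)}$ are skew in $i,j$. Hence $P^{\intercal}\grad H^{(l)}=\partial\chi$ with $\chi_i=(-1)^iu_{n+1+2l-i}$, where $u_j=0$ for $j>N$. Since $G\chi=q^{2l+1}X$, we obtain
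\[
\eta_c\grad\sum d_lH^{(l)}=P\,c(q^2)\sum d_lq^{2l+1}X=PqX .\qedhere
\]
\end{proof}

The matrices $c(q^2)$ have a single eigenvalue, so this family does not generate an infinite hierarchy. The next family does.

\subsection{The infinite family of compatible Poisson operators}

Let $U$ be as above and write $X=\bar X+ze_N$ with $\bar X\in U$. The matrix $B:=G_{N-1}$ is invertible on $U$. Its inverse $\beta$ satisfies $\beta^{\intercal}=(-1)^{N-1}\beta$ and $q^{\intercal}\beta=-\beta q$ on $U$. Therefore
\begin{equation}\label{adj}
(\beta q^j\partial_z^s)^*=(-1)^{N-1+j+s}\beta q^j\partial_z^s .
\end{equation}
For every integer $k\equiv N\pmod2$ define
\begin{equation}\label{theta}
\vartheta_k:=PB\,\nabla^kz_x^{-1}P^{\intercal}.
\end{equation}
For odd $N$ one has $\vartheta_{-1}=\eta$. At $N=2$ the denominator of $\vartheta_0$ cancels, and $\vartheta_0$ is the operator $\vartheta$ of \eqref{N2}.

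In the hodograph chart, $z$ is the independent variable, $\bar X$ is the unknown, and $\nabla=\partial_z$. The field $\mathcal R$ is unchanged. A flow $\bar X_\tau=\Xi\in U$ corresponds to $u_\tau=P\Xi$. The gradient of $F$ in this chart is $\Gamma_F=z_x^{-1}(P^{\intercal}\grad F)|_U$. Thus $\vartheta_k$ becomes the constant operator $B\partial_z^k$.

For $j,s\ge0$ with $j\ge1$ or $s\ge2$, put
\[
S_{j,s}:=q^j\nabla^sX\in U .
\]
In the hodograph chart $S_{j,s}'=q^j\partial_z^s$, so all these flows commute. System \eqref{K} is the flow $S_{1,0}$. Call such a pair $(j,s)$ \emph{admissible} if moreover $j\le N-1$ and $j+s\equiv N-1\pmod 2$. By \eqref{adj}, for an admissible pair the functional
\begin{equation}\label{H}
H_{j,s}:=\int\bar X\cdot\beta q^j\nabla^s\bigl(\tfrac12\bar X+ze_N\bigr)\,z_x\,dx
\end{equation}
has the hodograph gradient $\beta S_{j,s}$.

\begin{lemma}\label{L_com}
Let $j+s$ be odd. A local functional $F$ is conserved by the flow $S=S_{j,s}$ if and only if the flow $\Xi=B\Gamma_F$ commutes with $S$.
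\end{lemma}

\begin{proof}
The operator $\Gamma_F'$ is self-adjoint, and $S'^*\beta=-\beta S'$. Hence the gradient of $\int\Gamma_F\cdot S\,dz$ equals $\Gamma_F'S+S'^*\Gamma_F=\beta(\Xi'S-S'\Xi)$.
\end{proof}

\begin{theorem}\label{T_multi}
The operators $\vartheta_k$ are nondegenerate, compatible Poisson operators invariant under \eqref{K}. For $k\ge0$ they are local. For $k<0$ they have polynomial coefficients, and their linear combinations are Poisson with no restriction on $z_x$. If $s\ge0$, $s\equiv N\pmod2$ and $s+k\ge0$, then
\begin{equation}\label{Len}
\vartheta_k\grad H_{1,s}=K^{(s+k)},\qquad K^{(l)}:=Pq\nabla^lX .
\end{equation}
The flows $K^{(0)}=K,K^{(2)},K^{(4)},\dots$ commute and conserve every $H_{1,s}$. In particular, $K=\vartheta_{-s}\grad H_{1,s}$ for all these $s$.
\end{theorem}

\begin{proof}
In the hodograph chart, any linear combination of the $\vartheta_k$ is skew-adjoint with constant coefficients, and hence Poisson. Nondegeneracy follows from $\det P|_U=\pm z_x$, and invariance from Lemma \ref{L_int}.

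For $s\ge1$ one has Cauchy's formula
\[
\nabla^{-s}z_x^{-1}=\sum_{a+b=s-1}\frac{(-1)^b}{a!\,b!}\,z^a\partial^{-1}z^b ,
\]
which is verified inductively by multiplying on the left by $\nabla$. So $\vartheta_{-s}$ is polynomial. It has the form considered in Lemma \ref{L_Poi}, with the fields $z^ae_i$, $i\le N-1$. Its coefficient matrix is symmetric because $s\equiv N\pmod 2$. The fields commute, since none of them changes $z$. Lemma \ref{L_Poi} thus applies to every linear combination of the operators with $k<0$.

Finally, $B\partial_z^k\beta S_{1,s}=S_{1,s+k}$, which is \eqref{Len}. Conservation of the $H_{1,s}$ follows from Lemma \ref{L_com}.
\end{proof}

\subsection{The completeness analysis of the commuting conservation laws}

Let $\mathfrak H$ be the linear span of the functionals $H_{j,s}$, with $(j,s)$ admissible, and of the three functionals
\[
I_a:=\int z^au_{N-1}z_x\,dx,\qquad a=0,1,2 .
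\]
Let $k_0\in\{0,1\}$ have the parity of $N$.

\begin{theorem}\label{T_complete}
The elements of $\mathfrak H$ are conservation laws of \eqref{K}, in involution with respect to every $\vartheta_k$ with $k\ge0$. Any conservation law of \eqref{K} with density in $\mathcal R$ that is in involution with $H_{0,3-k_0}$ with respect to $\vartheta_{k_0}$ belongs to $\mathfrak H$. Thus $\mathfrak H$ is a maximal commutative subalgebra of the Lie algebra of these conservation laws with the bracket $\vartheta_{k_0}$.
\end{theorem}

\begin{proof}
The $\vartheta_k$-flow of $H_{j,s}$ is $S_{j,s+k}$, and $j+s+k$ is odd. By Lemma \ref{L_com}, this flow and $S_{1,0}$ conserve all the functionals \eqref{H}. Next, $B\Gamma_{I_a}=z^ae_0$. This vector is annihilated by $q^j\partial_z^l$ when $j\ge1$ or $l\ge3$, so the $I_a$ are conserved as well. The $I_a$ are in involution with each other, because their flows change only $u_0$ and $N\ge2$.

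Let $F$ be as in the second assertion. By Lemma \ref{L_com}, $\Xi=B\Gamma_F$ commutes with $S_{0,3}$ and with $S_{1,0}$. We first show that $\Xi$ is affine, as is familiar for linear equations (compare \cite{PS}). Along the flow $\bar X_\tau=\partial_z^3\bar X$ we have $\Xi_\tau=\partial_z^3\Xi$. Linearization gives
\[
(\Xi')_\tau=[\partial_z^3,\Xi'] .
\]
If $\Xi'=A\partial_z^l+\cdots$, the terms of order $l+2$ give $\partial_zA=0$. So $A$ is constant, and $\Xi'-A\partial_z^l$ satisfies the same equation. By induction,
\[
\Xi=\mathcal C(\partial_z)\bar X+\psi(z),\qquad \partial_z^3\psi=0,
\]
where $\mathcal C$ has constant matrix coefficients.

Commutation with $S_{1,0}=q\bar X+ze_{N-1}$ now means that
\begin{equation}\label{Cq}
[\mathcal C,q]=0,\qquad \mathcal C(\partial_z)(ze_{N-1})=q\psi .
\end{equation}
Since $q$ is a single Jordan block on $U$, we get $\mathcal C=\sum c_{js}q^j\partial_z^s$ with $j\le N-1$. The operator $\beta\mathcal C=\Gamma_F'$ is self-adjoint, so by \eqref{adj} only the terms with $j+s\equiv N-1\pmod 2$ occur.

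Subtract $\sum c_{js}H_{j,s}$, taken over the admissible pairs, from $F$. We are left with $\mathcal C=c\,\partial_z^s$, where $s\le1$. As $e_{N-1}\notin qU$, the second relation in \eqref{Cq} forces $c=0$ and $q\psi=0$. Hence $\Xi=\psi_0(z)e_0$ with $\deg\psi_0\le2$, and the remainder is a combination of $I_0,I_1,I_2$.
\end{proof}

\section{The Lax type representation and the involutivity of its spectral invariants}

\subsection{The matrix and scalar Lax type representations}

Let $W$ be the space of vectors $(\xi_i)$, $n-N\le i\le N$. Thus $W=V$ for even $N$, while for odd $N$ there is one extra component $\xi_{-1}$. The shift $q$ acts on $W$ by the same formula as before. It is skew with respect to the symmetric form
\[
\langle\xi,\zeta\rangle:=\sum_{i=n-N}^N(-1)^i\xi_i\zeta_{n-i}.
\]
Define $L\in W$ by $L_i=p_i$ for $0\le i\le N$. For odd $N$, fix the extra component by the condition $\langle L,L\rangle=0$, that is,
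\begin{equation}\label{r}
L_{-1}=r:=\frac1{2z_x}\sum_{i=0}^{n}(-1)^ip_ip_{n-i}.
\end{equation}

\begin{proposition}
For every $\lambda$, the linear system for $(\varphi,\psi)\in W\oplus\mathbb R$,
\begin{equation}\label{Lax}
D_x\varphi=\lambda L\psi,\qquad D_x\psi=\lambda\langle L,\varphi\rangle,\qquad D_t\varphi=q\varphi,\qquad D_t\psi=0,
\end{equation}
is compatible by virtue of \eqref{K}. For $\lambda\ne0$ its compatibility condition is
\begin{equation}\label{Lt}
D_tL+u_xL=qL ,
\end{equation}
whose components $1,\dots,N$ are the $x$-derivatives of the equations \eqref{K}.
\end{proposition}

\begin{proof}
The relation $[D_x,D_t]=u_xD_x$ and the skewness of $q$ reduce both compatibility conditions to \eqref{Lt}. Its components with $i\ge0$ follow by differentiating $D_tX=qX$. For odd $N$, let $E$ be the difference of the two sides. Then
\[
0=(D_t+2u_x)\langle L,L\rangle=2\langle L,E\rangle=-2z_xE_{-1}.\qedhere
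\]
\end{proof}

\begin{remark}
The component $-1$ of \eqref{Lt} is $D_tr+ru_x=1$, the auxiliary equation of \cite{PAPP}. At $N=3$, formula \eqref{r} gives the solution denoted there by $r_2$.
\end{remark}

Formal elimination of $\varphi$ from \eqref{Lax} gives $\mathcal L\psi=\lambda^2\psi$, where
\begin{equation}\label{scal}
\mathcal L:=\mathcal G^{-1}\partial,\qquad
\mathcal G:=\sum_i(-1)^iL_i\,\partial^{-1}L_{n-i}=\sum_{l\ge0}(-1)^l\langle L,\partial^lL\rangle\,\partial^{-1-l}.
\end{equation}
We have $\mathcal G=b\,\partial^{1-m}+\cdots$, with
\[
m=2,\quad b=\langle L,L\rangle\quad(N\text{ even});\qquad m=4,\quad b=-\langle L_x,L_x\rangle\quad(N\text{ odd}).
\]
The function $b$ is nonzero, and it stays nonzero when $u_{n/2}\equiv0$. Indeed, for even $N$, setting all the fields except $z$ to zero gives $b=2z_x$. For odd $N$, keeping only $u_{N-1}$ and $z$ gives $b=2z_{xx}(p_{N-1}/z_x)_x$.

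Adjoin $b^{-1/m}$ to $\mathcal R$ and put
\[
\Lambda:=\mathcal L^{1/m}=b^{-1/m}\partial+\cdots .
\]
For a pseudodifferential operator $A$, let $A_{\ge l}$ be the sum of its terms of order at least $l$. Let $\res A$ be the coefficient of $\partial^{-1}$, and put $\Tr A=\int\res A\,dx$. We use the following standard facts \cite{Di}. The trace vanishes on commutators. An $m$-th root is determined by its leading coefficient. An equation $\delta\mathcal L=[A,\mathcal L]$ implies $\delta\Lambda=[A,\Lambda]$. Finally, $\delta\Tr\Lambda^k=\frac km\Tr(\Lambda^{k-m}\delta\mathcal L)$.

Since $\mathcal G^*=-\mathcal G$, we have $\mathcal L^*=\partial\mathcal L\partial^{-1}$. As $m$ is even, uniqueness of the root gives $\Lambda^*=-\partial\Lambda\partial^{-1}$. Hence for odd $j\ge3$ the operators
\[
Y_j:=\Lambda^j\partial^{-1},\qquad Z_j:=(Y_j)_{\ge0}
\]
are self-adjoint. Moreover,
\begin{equation}\label{T}
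Z_j\partial=(\Lambda^j)_{\ge1},\qquad T_j:=(\Lambda^j)_{\ge2}=\bigl(Z_j-Z_j(1)\bigr)\partial .
\end{equation}
The use of the projection onto orders $\ge2$ follows the Harry Dym type scheme of \cite{KO}.

\begin{lemma}\label{L_var}
Let $Z=Y-R$ be a self-adjoint differential operator, where $Y$ is $0$ or one of the $Y_j$, and $\ord R\le0$. Then the variation $\delta L=\partial Z(L)$ induces $\delta\mathcal L=[Z\partial,\mathcal L]$. If $N$ is odd or $\ord R<0$, then also $\langle L,\delta L\rangle=0$.
\end{lemma}

\begin{proof}
Put $\Delta=\partial Z\mathcal G-\mathcal GZ\partial$. The operator $Y\partial$ commutes with $\partial^{-1}\mathcal G=\Lambda^{-m}$, so $\partial Y\mathcal G=\mathcal GY\partial$. Thus $\Delta=\mathcal GR\partial-\partial R\mathcal G$. The leading terms cancel, and
\[
\ord\Delta\le\ord R+\ord\mathcal G<0 .
\]
For a differential operator $A$, the parts of negative order of $Af\partial^{-1}g$ and $f\partial^{-1}gA$ are $A(f)\partial^{-1}g$ and $f\partial^{-1}A^*(g)$. Since $(Z\partial)^*=-\partial Z$, it follows that
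\[
\Delta=\sum_i(-1)^i\bigl(\delta L_i\,\partial^{-1}L_{n-i}+L_i\,\partial^{-1}\delta L_{n-i}\bigr)=\delta\mathcal G .
\]
Hence $\delta\mathcal L^{-1}=\partial^{-1}\Delta=[Z\partial,\mathcal L^{-1}]$, which is the first assertion. Under either additional hypothesis $\ord\Delta\le-2$, and then $2\langle L,\delta L\rangle=\res\Delta=0$.
\end{proof}

By \eqref{Lt}, $L_t=-(uL)_x+qL$. The term $qL$ does not change $\mathcal G$, because $q$ is skew. Lemma \ref{L_var} with $Z=-u$ therefore gives the scalar Lax equation
\begin{equation}\label{Lsc}
\mathcal L_t=[-u\partial,\mathcal L].
\end{equation}

\subsection{The commuting hierarchy and its Hamiltonians}

\begin{proposition}\label{P_flows}
The flows
\begin{equation}\label{flows}
u_{i,\tau_j}=T_j(u_i),\qquad 1\le i\le N,\quad j=3,5,7,\dots,
\end{equation}
are commuting symmetries of \eqref{K}, and $\mathcal L_{\tau_j}=[T_j,\mathcal L]$.
\end{proposition}

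\begin{proof}
Take $Z=Z_j-Z_j(1)$ in Lemma \ref{L_var}. Since $Z(1)=0$, the components $0,\dots,N$ of $L_{\tau_j}$ and of $\partial Z(L)$ agree. For odd $N$ both vectors are orthogonal to $L$, so their components $-1$ agree too. This proves the Lax equation.

The operators of order at most $1$ form a Lie subalgebra, and so do the operators $A=A_{\ge2}$. Projecting $[\Lambda^j,\Lambda^l]=0$ onto the second subalgebra gives
\[
\bigl([T_j,\Lambda^l]-[T_l,\Lambda^j]\bigr)_{\ge2}=[T_j,T_l].
\]
This says that $\partial_{\tau_j}T_l-\partial_{\tau_l}T_j=[T_j,T_l]$. Applied to $u_i$, it shows that the flows commute.

By \eqref{Lsc}, $D_t$ commutes with $\Lambda^j$. The commutator with $u\partial$ preserves the splitting into orders $\ge1$ and $\le0$, so $D_t$ commutes with $Z_j\partial$. Hence $\xi=Z_j(X_x)$ satisfies $D_t\xi=q\xi$. By \eqref{T}, $(P\xi)_i=T_j(u_i)$, and Lemma \ref{L_int} shows that this is a symmetry.
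\end{proof}

The next theorem sums up this section.

\begin{theorem}\label{T_Lax}
For every $N\ge2$, the spectral invariants
\[
h_k:=\Tr\mathcal L^{k/m},\qquad k=1,3,5,\dots,
\]
of the Lax pair \eqref{Lax} are linearly independent local conservation laws of \eqref{K}. With respect to $\eta$ they are in involution with each other and with the Hamiltonian $H^{(0)}$, and
\begin{equation}\label{etah}
\eta\grad h_k=\frac{2k}{m}\bigl(T_{k+m}(u_i)\bigr)_{1\le i\le N}.
\end{equation}
\end{theorem}

\begin{proof}
Put $j=k+m$ and $\xi=Z_j(L)\in W$. We have $\delta\mathcal L=-\mathcal L\partial^{-1}\delta\mathcal G\,\mathcal L$ and $\Tr(Y_jf\partial^{-1}g)=\int g\,Z_j(f)\,dx$. As $Z_j$ is self-adjoint,
\begin{equation}\label{dh}
\delta h_k=-\frac km\Tr(Y_j\,\delta\mathcal G)=-\frac{2k}m\int\langle\xi,\delta L\rangle\,dx .
\end{equation}
Lemma \ref{L_var} with $Z=Z_j$ gives $\langle L,\xi_x\rangle=0$.

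For even $N$ put $\tilde\xi=\xi$. For odd $N$ put $\tilde\xi=\xi-(\xi_N/z_x)L$. In the latter case $L$ is orthogonal to $L$, $L_x$ and $\delta L$. Therefore \eqref{dh} and $\langle L,\tilde\xi_x\rangle=0$ hold with $\tilde\xi$ in both cases. For odd $N$ the component $L_{-1}$ drops out of both formulas, because $\tilde\xi_N=0$.

Let $\chi_i=(-1)^i\tilde\xi_{n-i}$ for $0\le i\le N$. Then \eqref{dh} gives $\delta h_k/\delta u_i=\frac{2k}m\partial\chi_i$ for $i\ge1$, and $\langle L,\tilde\xi_x\rangle=0$ says that $\partial\chi$ annihilates $X_x$. Hence
\[
P^{\intercal}\grad h_k=\frac{2k}m\,\partial\chi .
\]
Now $(G\chi)_i=\tilde\xi_i$ for $0\le i\le N$, and $\tilde\xi_i-p_i\tilde\xi_0=\xi_i-p_i\xi_0=T_j(u_i)$. This proves \eqref{etah}.

By \eqref{Lsc} and Proposition \ref{P_flows}, every $h_l$ is conserved by \eqref{K} and by all the flows \eqref{flows}, since the trace of a commutator vanishes. These flows are the Hamiltonian flows of $H^{(0)}$ and, up to constant factors, of the $h_k$. This proves the involutivity.

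Suppose that a nontrivial finite combination $\sum c_kh_k$ has zero gradient. Then the corresponding combination of the vectors $\chi$ is constant. With $\nu=n/2$, we get
\[
\sum_k\frac{2k}m\,c_k\,T_{k+m}(u_\nu)=\alpha_1+\alpha_2u_{\nu,x}
\]
for some constants $\alpha_1,\alpha_2$. Linearize this identity in $u_\nu$ at $u_\nu\equiv0$, where $b\ne0$. The term $T_j(u_\nu)$ linearizes to the operator $T_j$, which has order exactly $j\ge3$. These orders are distinct, while the right-hand side has order at most one. This is a contradiction.
\end{proof}

\section{The solution set analysis of the Noether equation}

A Hamiltonian flow preserves its bracket. So a local Poisson operator for which \eqref{K} is Hamiltonian must satisfy \eqref{Noe}; see \cite[Chapter 7]{Ol}. Let $\mathcal P$ be the ring of polynomials in the derivatives $u_i^{(l)}$, $l\ge1$, whose coefficients are arbitrary smooth functions of $t,x,u_1,\dots,u_N$.

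\begin{theorem}\label{T_no}
Let $\theta=A\partial^\mu+\cdots$, $A\ne0$, be a skew-adjoint matrix pseudodifferential operator over $\mathcal P$ that solves \eqref{Noe}. If $N\ge3$, then $\mu\le-1$. In particular, system \eqref{K} has no local Hamiltonian operator with coefficients in $\mathcal P$. If $N=2$ and $\mu\ge0$, then $\mu=0$ and $A=f\vartheta$, where $\vartheta$ is given by \eqref{N2} and $f(t,x,u,z)$ satisfies $D_tf=0$.
\end{theorem}

\begin{proof}
Assume that $\mu\ge0$. Since $K'=-u\partial+C$, the terms of order $\mu$ in \eqref{Noe} give
\begin{equation}\label{A}
D_tA_{ij}=(\mu+1)p_1A_{ij}+A_{i+1,j}+A_{i,j+1}-p_iA_{1j}-p_jA_{i1},
\end{equation}
where entries with an index $N+1$ are zero. For $l\ge1$,
\[
D_tu_i^{(l)}=u_{i+1}^{(l)}-\sum_{a=1}^l\binom la u_1^{(a)}u_i^{(l+1-a)} .
\]
Collecting the terms that contain $p_1$, we can write $D_t=D'-p_1\mathcal E$. Here the coefficients of the derivation $D'$ do not involve $p_1$, and
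\[
\mathcal E=\sum_{i}\sum_{l\ge1}w_{il}\,u_i^{(l)}\frac{\partial}{\partial u_i^{(l)}},\qquad
w_{il}=\begin{cases}l+1,& i=1,\ l\ge2,\\ l,&\text{otherwise.}\end{cases}
\]
Every nonconstant monomial in the derivatives is an eigenvector of $\mathcal E$ with a positive eigenvalue.

Let $d$ be the largest degree in $p_1$ of the entries of $A$, and let $\hat A\ne0$ be the part of $A$ of degree $d$. The terms of degree $d+1$ in \eqref{A} give
\begin{equation}\label{E}
(\mathcal E+\mu+1-\delta_{i1}-\delta_{j1})\hat A_{ij}=0 .
\end{equation}
For $\mu\ge2$ this forces $\hat A=0$, which is impossible.

For $\mu=1$ only $\hat A_{11}$ can be nonzero, and it contains no derivatives. Hence $d=0$ and $A=\hat A$. The $(2,1)$ entry of \eqref{A} then reads $p_2A_{11}=0$, which is again impossible.

For $\mu=0$ the matrix $A$ is skew, so $\hat A_{11}=0$. By \eqref{E}, $\hat A_{ij}=0$ for $i,j\ge2$, and the entries $\hat A_{1j}$ contain no derivatives. Again $d=0$ and $A=\hat A$. For $2\le i<j\le N$, equation \eqref{A} becomes $p_jA_{1i}=p_iA_{1j}$, whence $A_{1i}=A_{1j}=0$. If $N\ge3$, this gives $A=0$. If $N=2$, the only remaining condition in \eqref{A} is $D_tA_{12}=0$.
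\end{proof}

\begin{remark}
Both hypotheses are needed. The polynomial operator $\eta$ has order $-1$. The operators $\vartheta_k$ with $k\ge0$ are local and have poles only on $z_x=0$.
\end{remark}

\section{Conclusion}

Treating a solution as a curve moved by the linear flow $D_tX=qX$ yields the Hamiltonian theory of \eqref{R} for all $N\ge2$ at once: compatible polynomial Poisson operators, a maximal commutative algebra of conservation laws, and a Lax pair with commuting invariants. It also turns out that the local polynomial structure of the Gurevich--Zybin system has no analogue for $N\ge3$.

These statements belong to the formal calculus of variations. Completeness means maximality among local conservation laws, and we do not construct action--angle variables on the periodic phase space. The Hamiltonians $H_{1,s}$ with $s\ge2$, and the Lax pair for odd $N$, contain the denominator $z_x$. The hierarchy $(h_k)$ is distinct from $\mathfrak H$, and for even $N\ge4$ we do not claim that $\eta$ is compatible with the $\vartheta_k$. It would be interesting to know whether, for odd $N$, some polynomial Lax pair has an infinite hierarchy of invariants in involution with respect to $\eta$.

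\end{document}
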